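# Weighted-workload routing in heavy traffic without resource pooling: stationary limits and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady-state heavy-traffic limit of parallel-server systems under weighted-workload-task-allocation (WWTA) routing, without assuming resource pooling. The limit is the invariant law of a normally reflected Brownian motion in the cone of optimal dual solutions. Interarrival and service times need only finite second moments, subject to a variance condition that is automatic for exponential service. In the Markovian model we find the mean total workload up to a bounded error. Under resource pooling, the error at distance $r$ from critical load is $O(r)$ for smooth test functions, while the worst-case Wasserstein error has exact order $\sqrt r$.

## 1. Previous results and what is new

The best steady-state result for WWTA is due to Xu [1, Theorem 3.1]. It assumes Poisson arrivals with rates $(1-r)\lambda$, exponential service, critical load at every server, and relaxed complete resource pooling (CRP). It shows that $rW^r\Rightarrow u\mathcal E$. Here $(v,u)$ is the unique optimal dual solution of the static allocation problem, and $\mathcal E$ is exponential with mean $\sum_i\lambda_iv_i^2/|u|^2$. No rate is given, and general distributions are left open.

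The closest other results known to me are these.

* **General distributions.** Stolyar [2] proved a process-level limit under CRP. Guang, Xu and Dai [3] proved the stationary limit for single-class join-the-shortest-queue (JSQ), assuming $2+\delta$ moments and positive Harris recurrence.
* **No pooling.** For MaxWeight scheduling, Hurtado-Lange and Maguluri [4] found the limits of certain linear combinations of mean queue lengths. Jhunjhunwala and Maguluri [5] found joint laws for two systems with two-dimensional collapse, and for the input-queued switch subject to a conjecture. Kang and Williams [6] proved a process-level limit for the switch. Ye and Yao [7] treated stationary limits for bandwidth sharing.
* **Rates.** For the discrete-time generalized switch and JSQ, Hurtado-Lange, Varma and Maguluri [8] obtained means with additive error $O(\log(1/r))$. Zhou and Shroff [9] gave Wasserstein bounds under CRP.

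This paper proves two theorems.

1. Theorem 1 removes CRP entirely. It also allows non-critical servers, any stable direction of approach, renewal arrivals, general service times and history-dependent scheduling. It gives convergence of $p$-th moments under the optimal assumption of $p+1$ moments. It contains the theorem of [1] and removes the $\delta$ from the JSQ theorem of [3].
2. Theorem 2 gives rates in the Markovian model. The mean has additive error $O(1)$, with no logarithm and without CRP. Under CRP we obtain distributional rates and prove that they cannot be improved.

## 2. Model and results

There are finitely many classes $i$, servers $k=1,\dots,K$ and activities $j=(i,k)$. The three index sets are treated as disjoint. In a formula containing $j$, the letters $i$ and $k$ denote its class and server. Every class has at least one activity.

Class $i$ has i.i.d. interarrival times distributed as $\chi_i/\lambda_i^r$, where $\chi_i>0$ has mean $1$ and variance $\kappa_i$. Activity $j$ has its own buffer, with i.i.d. service times distributed as $\chi_j>0$, of mean $m_j$ and variance $m_j^2\kappa_j$. All these sequences are independent. Let $Z_j$ be the number of jobs in buffer $j$, and put

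$$W_k=\sum_i m_{ik}Z_{ik},\qquad g_i(w)=\min_k m_{ik}w_k .$$

WWTA sends a class-$i$ arrival to a server attaining $g_i(W)$. Simultaneous events are processed one at a time.

A nonempty server divides its whole unit capacity among the first jobs of its nonempty buffers. A *policy* specifies this division and the tie-breaking. It may be randomized and may depend on $r$ and on the history. It may even use the arrival streams and the service time of the first uncompleted job of each buffer, but not later service times.

The system starts empty. Let $\tau$ be uniform on $[0,T]$ and independent of the system. A *steady-state vector* $W^r$ is any limit point in distribution of $W(\tau)$ as $T\to\infty$. For a positive Harris recurrent model, including that of [1], this is the usual stationary workload.

Fix $\lambda>0$. A *plan* is a vector $y\ge0$ with $\sum_k y_{ik}=\lambda_i$ for all $i$ and $\sum_i m_{ik}y_{ik}\le1$ for all $k$. We assume that a plan exists. For every plan,

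$$F(w):=\sum_k w_k-\sum_i\lambda_i g_i(w)=\sum_j y_j\big(m_jw_k-g_i(w)\big)+\sum_k\Big(1-\sum_i m_{ik}y_{ik}\Big)w_k. \tag{1}$$

So $F$ is convex, piecewise linear, and nonnegative on $\mathbb R_+^K$. Define

$$\mathcal C=\{w\in\mathbb R_+^K:F(w)=0\},\qquad H=\operatorname{span}\mathcal C,$$

and let $\Pi$ be the orthogonal projection onto $H$. At critical load, the polyhedral cone $\mathcal C$ is generated by the optimal dual vectors $u$ of the static allocation problem. Under the assumptions of [1] it is a ray.

By (1), $g_i(w)=m_jw_k$ on $\mathcal C$ whenever $y_j>0$. Hence there is a unique $b_i\in H$ with $g_i(w)=\langle b_i,w\rangle$ on $\mathcal C$. Since $F$ vanishes on $\mathcal C$, we have $\sum_i\lambda_ib_i=\Pi\mathbf 1$.

We use two assumptions.

**(H)** $\mathcal C\ne\{0\}$ and $\lambda^r=\lambda-r\gamma$, where $\theta:=\sum_i\gamma_ib_i$ satisfies $\langle\theta,w\rangle>0$ on $\mathcal C\setminus\{0\}$.

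The choice $\gamma=\lambda$ always satisfies the last condition.

**(V)** The matrix $\Sigma=\sum_j y_j(\kappa_i+\kappa_j)\,b_ib_i^\top$ is the same for all plans $y$.

This holds if the plan is unique, or if $\kappa_{ik}$ does not depend on $k$. In particular it always holds for exponential service. Without (V), the tail bounds of Section 4 remain valid, but we do not identify a limit.

We use the following theorem of Tanaka [13]. For continuous $\psi:[0,\infty)\to H$ with $\psi(0)\in\mathcal C$, there is a unique continuous $\mathcal C$-valued path $x=\Gamma(\psi)=\psi+\ell$ with these properties:

* $\ell(0)=0$, and the total variation $|\ell|_t$ is finite for each $t$;
* $d\ell=\mathbf n\,d|\ell|$, where the unit vector $\mathbf n(t)\in H$ satisfies $\langle z-x(t),\mathbf n(t)\rangle\ge0$ for all $z\in\mathcal C$.

The map $\Gamma$ is continuous for locally uniform convergence. If two inputs differ by a constant, the distance between their solutions is nonincreasing. Since $\mathcal C$ is a cone, we also have $\langle x,d\ell\rangle=0$.

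Let $B$ be a centred Brownian motion in $H$ with covariance $\Sigma$. The reflected Brownian motion started at $x$ is $X^x=\Gamma(x-\theta t+B)$. Write $\mathcal W_p$ for the Wasserstein distance of order $p$.

**Theorem 1.** *Assume (H) and (V). Let $p\ge1$, and suppose that all $\chi_i$ and $\chi_j$ have finite moments of order $p+1$. Then the reflected Brownian motion has a unique invariant law $\pi$, and steady-state vectors exist for all small $r$. For every choice of policies and steady-state vectors,*

$$\mathcal W_p(rW^r,\pi)\to0\qquad\text{as } r\downarrow0 .$$

*The same holds for $rW(\tau)$ whenever $r\downarrow0$ and $r^2T\to\infty$.*

The moment assumption cannot be lowered. Already in the M/G/1 queue, a finite stationary $p$-th moment requires $p+1$ service moments.

**Corollary.** *In the setting of Theorem 1 the following hold.*

*(a) $r\,\mathbb E\langle\theta,W^r\rangle\to\frac12\operatorname{tr}\Sigma$. If $\gamma=\lambda$, then $r\sum_k\mathbb EW_k^r\to\frac12\operatorname{tr}\Sigma$.*

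*(b) If $\mathcal C=\mathbb R_+u$ and $v_i=g_i(u)$, then $\pi$ is the law of $u\mathcal E$, where $\mathcal E$ is exponential with mean*

$$\frac{\sum_j y_j(\kappa_i+\kappa_j)v_i^2}{2|u|^2\sum_i\gamma_iv_i}.$$

*(c) If $\Sigma=\sigma^2\Pi$ with $\sigma>0$, then $\pi$ has density proportional to $e^{-2\langle\theta,x\rangle/\sigma^2}\mathbf 1_{\mathcal C}(x)$ on $H$. This is the case on every compatibility graph if $m_j=1$ and $\kappa_i+\kappa_j=\sigma^2$ for all $j$.*

Part (b), with all $\kappa$'s equal to $1$, $\gamma=\lambda$ and $\sum_ku_k=1$, recovers [1, Theorem 3.1].

For an example without pooling, take two unit-rate exponential servers and two Poisson classes of rate $1-r$. Class 1 can use only server 1, and class 2 can use both. Then $\mathcal C=\{w_1\ge w_2\ge0\}$. By (c), $rW^r$ converges to the maximum and minimum of two independent unit exponentials.

By the *Markovian model* we mean Poisson arrivals, exponential service, and a policy depending only on the current vector $Z$.

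**Theorem 2.** *Consider the Markovian model under (H). There are $C,r_0>0$, independent of the policy, such that (a) and (b) hold for $r\le r_0$.*

*(a) $\big|\mathbb E\langle\theta,W^r\rangle-\operatorname{tr}\Sigma/(2r)\big|\le C$. If $\gamma=\lambda$, the same holds for $\sum_k\mathbb EW^r_k$.*

*(b) Suppose $\mathcal C=\mathbb R_+u$. For every $h\in C^2(\mathbb R^K)$,*

$$|\mathbb Eh(rW^r)-\mathbb Eh(u\mathcal E)|\le Cr\big(\|\nabla h\|_\infty+\|\nabla^2h\|_\infty\big).$$

*Moreover $\mathcal W_1(rW^r,u\mathcal E)\le C\sqrt r$. If all $v_i$ are equal, for instance if there is one class, then $\mathcal W_1(rW^r,u\mathcal E)\le Cr$.*

*(c) All these orders are optimal. In particular, there are a system satisfying the assumptions of [1] and a policy independent of $r$ for which*

$$\liminf_{r\downarrow0}r^{-1/2}\,\mathcal W_1(rW^r,u\mathcal E)>0.$$

Below, $c,C,\delta,r_0$ are positive constants that may change from line to line. They never depend on $r$, $T$ or the policy. We take $r\le r_0<1$.

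## 3. Geometry and pathwise estimates

Put $d(w)=\operatorname{dist}(w,\mathcal C)$. Hoffman's error bound for linear inequalities [14] gives

$$F(w)\ge c\,d(w)\qquad(w\in\mathbb R_+^K). \tag{2}$$

Let $\alpha$ range over servers and activities. Define

$$n_k=\Pi e_k,\qquad n_j=m_jn_k-b_i,\qquad \mathcal A=\{\alpha:n_\alpha\neq0\}.$$

On $\mathcal C$ we have $\langle n_k,w\rangle=w_k\ge0$ and $\langle n_j,w\rangle=m_jw_k-g_i(w)\ge0$. In particular, $n_j=0$ if some plan has $y_j>0$. A nonzero vector of $H$ is not orthogonal to all of $\mathcal C$, so there is $x^\circ\in\mathcal C$ with

$$\langle n_\alpha,x^\circ\rangle\ge1\qquad(\alpha\in\mathcal A). \tag{3}$$

Call $k$ *active* at $w$ if $w_k=0$, and call $j$ active at $w$ if $m_jw_k-g_i(w)=0$. These two functions of $w$ are Lipschitz and agree with $\langle n_\alpha,w\rangle$ on $\mathcal C$. Therefore

$$|\langle n_\alpha,w\rangle|\le C\,d(w)\quad\text{if $\alpha$ is active at }w. \tag{4}$$

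Let $U_j(t)$ count the jobs routed to buffer $j$, and let $U_k(t)$ be the idle time of server $k$. Each $U_\alpha$ increases only from states at which $\alpha$ is active.

Let $A_i$ count arrivals, let $D_j$ count departures, and let $L_j$ be the cumulative effort spent on buffer $j$. Define the noises

$$\xi_i(t)=\lambda_i^rt-A_i(t),\qquad \xi_j(t)=L_j(t)-m_jD_j(t).$$

Since $\sum_iL_{ik}(t)+U_k(t)=t$,

$$W(t)=\sum_jm_je_kU_j(t)-t\mathbf 1+\sum_ke_kU_k(t)+\sum_je_k\xi_j(t). \tag{5}$$

Projecting onto $H$ gives

$$\Pi W(t)=-r\theta t+M(t)+\sum_{\alpha\in\mathcal A}n_\alpha U_\alpha(t),\qquad M=\sum_jn_k\xi_j-\sum_ib_i\xi_i. \tag{6}$$

Let $\omega(s,t)$ be $1$ plus the sum of the oscillations of all the noises on $[s^+,t]$.

The next lemma is deterministic. Part (a) combines the quadratic drift argument of Eryilmaz and Srikant [10] with time blocks as in Bramson [11]. Part (b) uses a Lyapunov function in the spirit of Dupuis and Williams [12].

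**Lemma 3.** *There are $c_1,c_2>0$ such that, on every sample path and for $0\le s\le t$:*

*(a) $d(W(t))\le\big(d(W(s))-c_1(t-s)\big)^++C\omega(s,t)$;*

*(b) if $|W(s)|\le c_2r(t-s)$, then $|W(t)|\le C\omega(s,t)$.*

*Proof.* Write $\omega=\omega(s,t)$.

(a) Consider a block $[a,a+h]\subset[s,t]$ with $h=N\omega$, where the constant $N\ge1$ is chosen below. Let $\Delta$ denote increments over the block. Put $w=W(a)$, let $\bar w$ be its nearest point in $\mathcal C$, and put $d=|w-\bar w|$.

The block contains at most $Ch$ events, so every state visited in it is within $Ch$ of $w$. Hence $\Delta U_j>0$ implies $m_jw_k\le g_i(w)+Ch$, and $\Delta U_k>0$ implies $w_k\le Ch$. Also $m_j\bar w_k\ge g_i(\bar w)$ and $\bar w_k\ge0$. By (5),

$$\begin{aligned}\langle w-\bar w,\Delta W\rangle&\le\sum_i\Delta A_i\,\big(g_i(w)-g_i(\bar w)\big)-h\langle\mathbf 1,w-\bar w\rangle+C\omega d+Ch^2\\&\le-hF(w)+C(rh+\omega)d+Ch^2.\end{aligned}$$

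The second line uses $\Delta A_i=\lambda_ih+O(rh+\omega)$ and $F(\bar w)=0$.

Choose $N$ large and $r_0$ small. Then (2) gives

$$d(W(a+h))^2\le|w-\bar w+\Delta W|^2\le d^2-chd+Ch^2.$$

Consequently $d(W(a+h))\le\max(d-c_1h,\,Ch)$. Iterate this over consecutive blocks. The final incomplete block adds at most $Ch$.

(b) Put $s'=s+|W(s)|/c_1$. If $c_2$ is small, then $s'-s\le(t-s)/2$. We have $|W(s')|\le C(|W(s)|+\omega)$, and part (a) gives $d(W)\le C\omega$ throughout $[s',t]$.

On this interval let $Y=\Pi W-M+M(s')$. Then $|Y-W|\le C\omega$, and by (6),

$$dY=-r\theta\,dt+\sum_{\alpha\in\mathcal A}n_\alpha\,dU_\alpha .$$

By (H), $\langle\theta,Y\rangle\ge c|Y|-C\omega$. By (4), $\langle n_\alpha,Y\rangle\le C\omega$ whenever $U_\alpha$ increases. The latter also holds along the straight segments that fill in the jumps, since jumps are bounded.

Let $\phi(z)=|z|-\eta\langle x^\circ,z\rangle$. Choose $\eta>0$ small, so that in particular $|z|/2\le\phi(z)\le2|z|$, and then choose $C'$ large. By (3), whenever $|Y|\ge C'\omega$ we have

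$$\langle\nabla\phi(Y),\theta\rangle\ge c/2,\qquad \langle\nabla\phi(Y),n_\alpha\rangle\le C/C'-\eta\le0\ \text{ if $U_\alpha$ increases},\ \alpha\in\mathcal A.$$

Therefore

$$\phi(Y(t))\le\max\big(\phi(Y(s'))-cr(t-s')/2,\ 2C'\omega\big).$$

Since $\phi(Y(s'))\le Cc_2r(t-s)+C\omega$, the right side is at most $C\omega$ when $c_2$ is small. ∎

## 4. Tail bounds

Put $\Psi(z)=\sum\mathbb E[\chi;\chi>z]$, where the sum runs over all $\chi_i$ and $\chi_j$. Finite second moments give $z\Psi(z)\to0$.

**Lemma 4.** *For each $\nu\ge1$ there are $C,\delta>0$ such that, for $T\ge1$ and $h\ge x\ge C$,*

$$\mathbb P\big(\omega(\tau-h,\tau)>x\big)\le C\,\frac hx\,\Psi(\delta x)+C\Big(\frac h{x^2}\Big)^\nu .$$

*Proof.* Each noise has the form $L-mS(L)$. Here $S$ is a renewal process with intervals $\chi$ of mean $m$, and the clock $L$ is nondecreasing and $C$-Lipschitz. It suffices to treat one noise.

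Let $J$ be the clock time spent, during the window, on the interval that is current at the start of the window. The index of that interval is a stopping time for the renewal sequence, given $\tau$ and all other randomness. So the later intervals form a fresh renewal process $S'$. The oscillation of the noise in the window is at most

$$J+m+2\sup_{t\le Ch}|t-mS'(t)|.$$

Let $z$ be a small constant multiple of $x$, and let $n$ be a sufficiently large multiple of $h$. If the first $n$ partial sums of the fresh intervals are within $z$ of their means, the supremum is at most $z+m$. The maximal Fuk–Nagaev inequality [15] bounds the probability of the contrary event by

$$n\,\mathbb P(|\chi-m|>z/\nu)+C_\nu\big(n\operatorname{Var}\chi/z^2\big)^\nu .$$

This has the required form, because $\mathbb P(\chi>a)\le\Psi(a)/a$.

It remains to bound $J$. Let $\Lambda(t)$ be the clock time spent by time $t$ on intervals longer than $z$. Wald's identity gives

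$$\mathbb E\Lambda(T)\le\mathbb E[S(CT)+1]\,\Psi(z)\le CT\,\Psi(z).$$

Also $\int_0^T[\Lambda(t)-\Lambda((t-h)^+)]\,dt\le h\Lambda(T)$. If $J>z$, then $\Lambda$ increases by more than $z$ during the window. Markov's inequality gives

$$\mathbb P(J>z)\le Ch\,\Psi(z)/z. \tag{7}$$

This completes the proof. ∎

For $0\le a\le T$, the law of $\tau+a$ is at most twice the uniform law on $[0,2T]$. So Lemma 4 and (7) also apply to windows shifted by $a$.

Now let $q(x)=\mathbb P(r|W(\tau)|>x)$ and $h=2x/(c_2r^2)$. Lemma 3(b) applies on $[(\tau-h)^+,\tau]$ unless $\tau\ge h$ and $r|W(\tau-h)|>2x$. That event has probability at most $q(2x)$. For $x\ge C$, Lemma 4 therefore gives

$$q(x)\le q(2x)+Cr^{-1}\Psi(\delta x/r)+Cx^{-\nu}.$$

Iterating and using $q(\infty)=0$, we obtain

$$q(x)\le Cr^{-1}\sum_{n\ge0}\Psi(\delta2^nx/r)+Cx^{-\nu}.$$

Take $\nu=p+1$ and integrate. For $R\ge C$,

$$\int_R^\infty x^{p-1}q(x)\,dx\le Cr^{p-1}\int_{\delta R/r}^\infty z^{p-1}\Psi(z)\,dz+\frac CR. \tag{8}$$

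Since $\int_0^\infty z^{p-1}\Psi(z)\,dz=p^{-1}\sum\mathbb E\chi^{p+1}<\infty$, the variables $|rW(\tau)|^p$ are uniformly integrable over $r\le r_0$, $T\ge1$ and all policies. In particular, steady-state vectors exist and inherit (8).

## 5. Proof of Theorem 1 and the Corollary

Take any sequence of systems with $r\to0$ and $r^2T\to\infty$. By (8) we may pass to a subsequence along which $rW(\tau)\Rightarrow\mu$. We will show that $\mu$ is the unique invariant law of the reflected Brownian motion.

Put $\widehat W(t)=rW(\tau+t/r^2)$. A shift of order $r^{-2}$ changes the law of $\tau$ by $o(1)$ in total variation. Hence

$$\widehat W(t)\Rightarrow\mu\quad\text{for every }t\ge0. \tag{9}$$

**Step 1: collapse.** We claim that $\sup_{t\le t_0}d(\widehat W(t))\to0$ in probability, for each $t_0$.

Fix $R$ large and then $\varepsilon$ small. Put $h=R/(c_1r)$, and cover $[\tau-h,\tau+t_0/r^2]$ by $O(1/r)$ consecutive blocks of length $h$. By Lemma 4 with $\nu=2$, the probability that some block has $\omega>\varepsilon/r$ is

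$$O\big(r^{-1}\Psi(\delta\varepsilon/r)+r\big)\to0.$$

Suppose no block does, and that $\tau\ge h$ and $r|W(\tau-h)|\le R$. By Lemma 3(a) and induction, $d(W)\le C\varepsilon/r\le R/r$ at the right end of every block. It follows that $d(W)\le2C\varepsilon/r$ on $[\tau,\tau+t_0/r^2]$. Tightness now proves the claim.

**Step 2: the noise.** We claim that $\widehat M(t)=r[M(\tau+t/r^2)-M(\tau)]$ converges in distribution to $B$, locally uniformly.

Regard each renewal interval as revealed when the preceding interval of the same sequence ends. Each noise then equals the sum of its revealed centred intervals, plus $m$, minus the residual part of the current interval.

So the increment of a noise after $\tau$ is the sum of the centred intervals revealed after $\tau$, up to an error. This error is at most $J$, taken for the window $[\tau,\tau+t_0/r^2]$, plus the largest newly revealed interval. By (7), $rJ\to0$ in probability. The maximum of $O_{\mathbb P}(r^{-2})$ fresh square-integrable intervals is also $o_{\mathbb P}(1/r)$. We may therefore work with the centred sums.

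By Donsker's theorem, the arrival part converges to a Brownian motion with covariance $\sum_i\lambda_i\kappa_ib_ib_i^\top$.

For the service part, condition on $\tau$, the arrival streams and the randomization of the policy. List the centred service times in the order in which they are revealed. The time and buffer of the next revelation are determined by the earlier ones, so this list is a martingale difference sequence. With $\Delta$ denoting increments over $(\tau,\tau+t/r^2]$, the predictable covariance of the scaled service part is

$$r^2\sum_j\Delta D_j\,\kappa_jm_j^2\,n_kn_k^\top. \tag{10}$$

By (9), the renewal law of large numbers and Lemma 4,

$$r^2\sum_k\Delta D_{ik}=\lambda_it+o_{\mathbb P}(1),\qquad r^2\sum_im_{ik}\Delta D_{ik}\le t+o_{\mathbb P}(1).$$

Thus the distance from $r^2\Delta D/t$ to the compact set of plans tends to zero in probability. For a plan, $y_j>0$ implies $m_jn_k=b_i$. By (V), expression (10) therefore converges in probability to the deterministic matrix $t\sum_jy_j\kappa_jb_ib_i^\top$.

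The Lindeberg condition follows from finite second moments. The martingale functional central limit theorem [16, Theorem VIII.3.33] gives a Brownian limit. Along a subsequence its hypotheses hold almost surely under the conditioning, so the arrival and service limits are independent. This proves the claim.

**Step 3: reflection.** Pass to a further subsequence and use Skorokhod's representation theorem. We may assume that, almost surely and locally uniformly,

$$\widehat W(0)\to X_0\in\mathcal C,\qquad\widehat M\to B,\qquad d(\widehat W)\to0.$$

We do not need $X_0$ and $B$ to be independent. Put $\psi=X_0-\theta t+B$ and $X=\Gamma(\psi)=\psi+\ell$. By (6),

$$\Pi\widehat W=\widehat\psi+\widehat\ell,\qquad\widehat\ell=\sum_{\alpha\in\mathcal A}n_\alpha\widehat U_\alpha,$$

where $\widehat\psi\to\psi$ and the $\widehat U_\alpha$ are the scaled increments of the $U_\alpha$.

Fix a time horizon. By (4), there are numbers $\varepsilon\to0$ that bound $|\widehat\psi-\psi|$ and $d(\Pi\widehat W)$, and also bound $|\langle n_\alpha,\widehat W\rangle|$ wherever $\widehat U_\alpha$ increases.

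Put $f=\widehat\ell-\ell$, so that $|f-(\Pi\widehat W-X)|\le\varepsilon$. Since $\langle n_\alpha,X\rangle\ge0$, we have $\langle f,n_\alpha\rangle\le C\varepsilon$ wherever $\widehat U_\alpha$ increases. The defining property of $\mathbf n$ gives $\langle f,\mathbf n\rangle\ge-2\varepsilon$. As $f$ is right-continuous and of bounded variation,

$$|f(t)|^2\le2\int_{(0,t]}\langle f,df\rangle\le C\varepsilon\Big(\sum_{\alpha\in\mathcal A}\widehat U_\alpha(t)+|\ell|_t\Big).$$

By (3),

$$\sum_{\alpha\in\mathcal A}\widehat U_\alpha(t)\le\langle x^\circ,\widehat\ell(t)\rangle\le C\big(|f(t)|+|\ell|_t\big).$$

Hence $f\to0$ and $\widehat W\to X$, locally uniformly. By (9), $X(t)$ has law $\mu$ for every $t$.

**Step 4: identifying $\mu$.** We have $|X^0(t)|\le|X(t)|+|X_0|$, so the family $(X^0(t))_{t\ge0}$ is tight. Hence $\liminf_n|X^0(n)|<\infty$ almost surely.

Fix $R,\varepsilon>0$. A solution without noise satisfies

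$$d|x|^2=-2\langle\theta,x\rangle\,dt\le-2c|x|\,dt.$$

If it starts in $\{|x|\le2R\}$, it is at $0$ at time $t_R=2R/c$. By compactness and continuity of $\Gamma$, all solutions starting in that set are within $\varepsilon$ of $0$ at time $t_R$, provided the noise stays small enough on $[0,t_R]$. This event has positive probability.

Suppose $|X^0(n)|\le R$ infinitely often. By the strong Markov property, one of these visits is almost surely followed by such a period of small noise. From then on, $\sup_{|x|\le R}|X^x-X^0|\le2\varepsilon$, because distances do not increase.

Let $\varepsilon\downarrow0$ and $R\uparrow\infty$. Almost surely, $X^x(t)-X^0(t)\to0$ simultaneously for all $x\in\mathcal C$. Taking $x=X_0$ shows that $X^0(t)\Rightarrow\mu$, and hence $X^x(t)\Rightarrow\mu$ for every $x$. The process is Feller, so $\mu$ is its unique invariant law $\pi$.

Thus $rW(\tau)\Rightarrow\pi$. For steady-state vectors, choose $T=T_r\ge r^{-3}$ so that the laws of $rW(\tau)$ and $rW^r$ are within Prokhorov distance $r$. Finally, (8) upgrades weak convergence to convergence in $\mathcal W_p$. ∎

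**Proof of the Corollary.**

(a) Since $\langle X,d\ell\rangle=0$, Itô's formula shows that $|X|^4$ has drift at most $C-c|X|^3$. So $\pi$ has a finite third moment. Itô's formula for $|X|^2$ in stationarity gives $2\mathbb E\langle\theta,X\rangle=\operatorname{tr}\Sigma$. If $\gamma=\lambda$, then $\theta=\Pi\mathbf 1$.

(b) Here $b_i=v_iu/|u|^2$. A one-dimensional reflected Brownian motion with drift $-a<0$ and variance $\sigma^2$ has an exponential invariant law of mean $\sigma^2/(2a)$. Substitution gives the formula.

(c) The density is the classical Gibbs law for normal reflection with isotropic noise. It is the limit of the invariant densities, proportional to $\exp\{-(2\langle\theta,x\rangle+Nd(x)^2)/\sigma^2\}$, of the penalized gradient diffusions that converge to $X$ [17].

In the stated special case, (1) shows that for $x\in\mathcal C$ and every plan,

$$x^\top\Sigma x=\sigma^2\sum_jy_jx_k^2=\sigma^2|x|^2 .$$

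Since $\mathcal C$ has nonempty interior in $H$, it follows that $\Sigma=\sigma^2\Pi$. ∎

## 6. Proof of Theorem 2

We work in stationarity and omit the superscript $r$. The empty state is reachable from every state. By (8), the chain therefore has a unique stationary law, all moments of $W$ are finite, and $\mathbb E|W|\le C/r$.

Let $G$ be the generator. Its jumps and rates are bounded, so two standard facts apply [18]:

* $\mathbb EGf=0$ for every integrable $f$;
* if $f,f_1,f_2\ge0$ and $Gf\le f_2-f_1$, then $\mathbb Ef_1\le\mathbb Ef_2$.

Let $\beta_j(Z)$ and $\varrho_j(Z)$ be the arrival and departure rates of buffer $j$, and put $\beta_k=\mathbf 1\{W_k=0\}$. Then $\mathbb E\varrho_j=\mathbb E\beta_j$. As in (6),

$$G\,\Pi W=-r\theta+\sum_{\alpha\in\mathcal A}n_\alpha\beta_\alpha. \tag{11}$$

Pairing with $x^\circ$ and taking expectations gives

$$\mathbb E\beta_\alpha\le Cr\qquad(\alpha\in\mathcal A). \tag{12}$$

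The next estimate is the one for which Hölder's inequality loses a factor $r^{-1/2}$ in [1] and a logarithm in [8]. We avoid the loss by localizing the collapse estimate near a face of the cone.

**Lemma 5.** *We have $\mathbb E\,d(W)\le C$, and $\mathbb E[d(W)\beta_\alpha]\le Cr$ for $\alpha\in\mathcal A$.*

*Proof.* Write $d=d(W)$, and let $\overline W$ be the nearest point of $\mathcal C$. As in Lemma 3(a),

$$\langle W-\overline W,GW\rangle\le-F(W)+Crd.$$

By (2), $2d\,Gd\le G(d^2)\le-cd+C$. So there is $C_0$ such that $Gd\le-c$ on $\{d\ge C_0\}$.

Fix $\alpha\in\mathcal A$. Put $Y=\langle n_\alpha,W\rangle$ and $\Phi=d-\eta|Y|$. Choose $\eta>0$ so small that $G\Phi\le-c/2$ on $\{d\ge C_0\}$, and, using (4), that $\Phi\ge d/2$ whenever $\beta_\alpha>0$. The jumps of $\Phi$ are bounded, so for a small fixed $\varepsilon>0$,

$$Ge^{\varepsilon\Phi}\le-c\,e^{\varepsilon\Phi}+Ce^{-\varepsilon\eta|Y|}.$$

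It follows that

$$\mathbb Ee^{\varepsilon\Phi}\le C\,\mathbb Ee^{-\varepsilon\eta|Y|}. \tag{13}$$

The same argument with $\eta=0$ gives $\mathbb Ee^{\varepsilon d}\le C$, which proves the first claim.

Next take a convex function $f$ with $f''(z)=e^{-\varepsilon\eta|z|}$. Its derivative is bounded. Write $Gf(Y)$ as $f'(Y)\,GY$ plus the rate-weighted Taylor remainders, which are nonnegative. By (11) and (12), $\mathbb E|GY|\le Cr$. So the remainders have total expectation at most $Cr$.

Choose $k$ with $(n_\alpha)_k\ne0$. Then $k\in\mathcal A$, because $\langle n_k,n_\alpha\rangle=(n_\alpha)_k$. On $\{W_k>0\}$, departures from server $k$ occur at rate at least $c$, and each changes $Y$ by an amount between $c$ and $C$ in absolute value. Their remainders therefore total at least $c\,e^{-\varepsilon\eta|Y|}$.

Since $\mathbb P(W_k=0)\le Cr$ by (12), we obtain $\mathbb Ee^{-\varepsilon\eta|Y|}\le Cr$. Finally $d\,\beta_\alpha\le Ce^{\varepsilon\Phi}$, so (13) completes the proof. ∎

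**Proof of (a).** By (11), the identity $\mathbb EG|\Pi W|^2=0$ reads

$$2r\,\mathbb E\langle\theta,W\rangle=2\sum_{\alpha\in\mathcal A}\mathbb E\big[\langle n_\alpha,W\rangle\beta_\alpha\big]+2\sum_j|b_i+n_j|^2\,\mathbb E\beta_j .$$

The first term on the right is $O(r)$, by (4) and Lemma 5. By (12), the second is

$$2\sum_i\lambda_i|b_i|^2+O(r)=\operatorname{tr}\Sigma+O(r).$$

If $\gamma=\lambda$, then $|\langle\mathbf 1-\theta,W\rangle|\le C\,d(W)$, which has bounded mean. ∎

**Proof of (b).** We use Stein's method, as in [9]. Normalize $|u|=1$ and put

$$S=\langle u,W\rangle,\qquad a=\sum_i\lambda_iv_i^2,\qquad\vartheta=\sum_i\gamma_iv_i,\qquad\beta=\sum_{\alpha\in\mathcal A}\langle n_\alpha,u\rangle\beta_\alpha .$$

Then $\mathbb E\mathcal E=a/\vartheta$ and $GS=\beta-r\vartheta$. Since $\mathbb E|W-Su|\le\mathbb E\,d(W)\le C$, it suffices to compare $rS$ with $\mathcal E$ using the test function $\varphi(x)=h(xu)$.

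Each $n_\alpha$ with $\alpha\in\mathcal A$ is a positive multiple of $u$. So (4) gives $|W|\le C\,d(W)$ when $\beta>0$. By (12) and Lemma 5,

$$\mathbb E[(1+|W|)\beta]\le Cr. \tag{14}$$

Define $f$ by $f'(x)=-\vartheta^{-1}\mathbb E[\varphi(x+\mathcal E)-\varphi(\mathcal E)]$. Integration by parts gives

$$af''-\vartheta f'=\varphi-\mathbb E\varphi(\mathcal E).$$

Differentiating these two formulas gives, in supremum norms,

$$|f'(x)|\le Cx\|\varphi'\|,\qquad\|f''\|+\|f'''\|\le C\|\varphi'\|,\qquad\|f''''\|\le C(\|\varphi'\|+\|\varphi''\|).$$

Let $Q=\sum_j(m_ju_k)^2Z_j$. For $j\notin\mathcal A$ we have $m_ju_k=v_i$. The quadratic variation rate of $S$ is therefore

$$\sum_j(\beta_j+\varrho_j)(m_ju_k)^2=2a-GQ+O(r+\beta).$$

Expand $r^{-2}\mathbb EGf(rS)=0$ to second order and use (14). This gives

$$\mathbb E\varphi(rS)-\mathbb E\varphi(\mathcal E)=\tfrac12\,\mathbb E[f''(rS)\,GQ]+O(r\|\varphi'\|). \tag{15}$$

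The remaining term is controlled by a quantitative form of the flow balance in [1]. The product rule for $G$ gives

$$G\big(Qf''(rS)\big)=f''(rS)\,GQ+Q\Big[rf'''(rS)(\beta-r\vartheta)+O(r^2\|f''''\|)\Big]+O(r\|f'''\|).$$

Take expectations, and use $Q\le C|W|$, $\mathbb E|W|\le C/r$ and (14). We obtain

$$|\mathbb E[f''(rS)\,GQ]|\le Cr(\|\varphi'\|+\|\varphi''\|).$$

With (15), this proves the bound for smooth functions.

Mollifying a 1-Lipschitz $\varphi$ at scale $\sqrt r$ changes it by $O(\sqrt r)$ and makes $\|\varphi''\|=O(r^{-1/2})$. This gives $\mathcal W_1\le C\sqrt r$.

Finally, suppose every $v_i$ equals $v$. Then $Q-vS$ is a linear combination of the $Z_j$ with $j\in\mathcal A$, so (12) gives $\mathbb E|GQ|\le Cr$. The right side of (15) is then $O(r\|\varphi'\|)$, and $\mathcal W_1\le Cr$. ∎

**Proof of (c).** In the M/M/1 queue with unit service rate and arrival rate $1-r$, we have $\mathbb EW=1/r-1$ and $\mathbb E\mathcal E=1$. So the orders $O(1)$ and $O(r)$ are optimal.

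For the order $\sqrt r$, take one server and two classes, with $m_1=3$, $m_2=1$ and $\lambda_i^r=(1-r)/(2m_i)$. Put

$$W=3Z_1+Z_2,\qquad D=3Z_1-Z_2,\qquad\rho=D/W,\qquad s=\sin\sqrt W,$$

with the convention $0/0=0$. Let $\upsilon=1$ if $\rho+s/2>0$, and $\upsilon=-1$ otherwise. Serve class 1 when $\upsilon=1$ and class 2 when $\upsilon=-1$. This policy is non-idling: $\rho=1$ when only class 1 is present, and $\rho=-1$ when only class 2 is present.

On $\{W>0\}$ we have $GW=-r$ and $GD=-\upsilon$. The quadratic variation rate of $W$ there is $V:=4-2r+\upsilon\ge1$. Taylor's formula gives

$$G(Ws)\approx-\tfrac18Vs,\qquad G(Ds)\approx-\upsilon s-\tfrac18\rho Vs,\qquad G(D^2/W)\approx-2\rho\upsilon,$$

where each error is $O\big(r\sqrt W+(1+W)^{-1/2}\big)$. The errors tend to zero in mean, because $\mathbb EW\le C/r$ and $rW\Rightarrow\mathcal E>0$. Hence

$$\mathbb E[Vs]\to0,\qquad\mathbb E\big[\upsilon s+\tfrac18\rho Vs\big]\to0,\qquad\mathbb E[\rho\upsilon]\to0. \tag{16}$$

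Suppose that $\mathcal W_1(rW,\mathcal E)=o(\sqrt r)$ along some sequence $r\downarrow0$. Under optimal couplings,

$$\big|\sqrt W-\sqrt{\mathcal E/r}\big|\le\frac{|rW-\mathcal E|}{\sqrt{r\mathcal E}}\to0\quad\text{in probability}.$$

The Riemann–Lebesgue lemma then gives $\mathbb Es\to0$ and $\mathbb Es^2\to\frac12$.

The first limit in (16) now gives $\mathbb E[\upsilon s]\to0$. Combining this with the third limit,

$$\mathbb E|\rho+s/2|=\mathbb E[\upsilon(\rho+s/2)]\to0.$$

The second limit gives $\mathbb E[\rho Vs]\to0$, and therefore $\mathbb E[Vs^2]\to0$. This contradicts $V\ge1$ and $\mathbb Es^2\to\frac12$. ∎

## References

1. Y. Xu, *Explicit steady-state approximations for parallel server systems with heterogeneous servers*, arXiv:2406.04203 (version of October 2026).
2. A. L. Stolyar, *Optimal routing in output-queued flexible server systems*, Probab. Engrg. Inform. Sci. 19 (2005).
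3. J. Guang, Y. Xu, J. G. Dai, *Steady-state convergence of the continuous-time routing system with general distributions in heavy traffic*, arXiv:2405.10876.
4. D. Hurtado-Lange, S. T. Maguluri, *Heavy-traffic analysis of queueing systems with no complete resource pooling*, arXiv:1904.10096.
5. P. R. Jhunjhunwala, S. T. Maguluri, *Heavy traffic joint queue length distribution without resource pooling*, arXiv:2206.06504.
6. W. N. Kang, R. J. Williams, *Diffusion approximation for an input-queued switch operating under a maximum weight matching policy*, Stoch. Syst. 2 (2012).
7. H.-Q. Ye, D. D. Yao, *Diffusion limit of fair resource control: stationarity and interchange of limits*, Math. Oper. Res. 41 (2016).
8. D. Hurtado-Lange, S. M. Varma, S. T. Maguluri, *Logarithmic heavy traffic error bounds in generalized switch and load balancing systems*, arXiv:2003.07821.
9. X. Zhou, N. Shroff, *A note on Stein's method for heavy-traffic analysis*, arXiv:2003.06454.
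10. A. Eryilmaz, R. Srikant, *Asymptotically tight steady-state queue length bounds implied by drift conditions*, Queueing Syst. 72 (2012).
11. M. Bramson, *State space collapse with application to heavy traffic limits for multiclass queueing networks*, Queueing Syst. 30 (1998).
12. P. Dupuis, R. J. Williams, *Lyapunov functions for semimartingale reflecting Brownian motions*, Ann. Probab. 22 (1994).
13. H. Tanaka, *Stochastic differential equations with reflecting boundary condition in convex regions*, Hiroshima Math. J. 9 (1979).
14. A. J. Hoffman, *On approximate solutions of systems of linear inequalities*, J. Res. Nat. Bur. Standards 49 (1952).
15. S. V. Nagaev, *Large deviations of sums of independent random variables*, Ann. Probab. 7 (1979).
16. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
17. J.-L. Menaldi, *Stochastic variational inequality for reflected diffusion*, Indiana Univ. Math. J. 32 (1983).
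18. P. W. Glynn, A. Zeevi, *Bounding stationary expectations of Markov processes*, IMS Collections 4 (2008).
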